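# Analytical phase diagram of long-chain polymer blends in confined geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the self-consistent field theory of a symmetric $AB$ blend of Gaussian chains between two walls with contact interactions in the limit of long chains. For antisymmetric and nearly antisymmetric walls we express the free energy through elementary functions and prove an error bound. The bound is uniform in composition and covers films from the width of the $AB$ interface to the coil size and beyond. The interface localization/delocalization transition changes its order at exactly one thickness, $\Delta_t=0.1239\,R_e/\Lambda N$, where $\Lambda$ is the surface field. Thinner films have a single critical point. All thicker films have a triple point and at least two miscibility gaps.

For every other pair of surface fields we prove that the long-chain limit at fixed thickness has at most one miscibility gap and no triple point, and we give the critical temperature in closed form. For every thickness it passes through a maximum between capillary condensation and the antisymmetric limit.

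## 1 Introduction

In a thin film the unmixing of a binary mixture competes with the wetting of the walls. Equal walls shift the critical point [4], while walls with opposite preferences replace it by an interface localization/delocalization transition [5]. This transition can be continuous in thin films and discontinuous in thick ones [6].

For polymer blends, Müller, Binder and Albano [1–3] obtained the phase diagrams from self-consistent field (SCF) theory. They found two critical points and a triple point for antisymmetric walls, a tricritical point at smaller thickness or weaker fields, and a non-monotonic crossover to capillary condensation. Simulations confirmed the antisymmetric scenario [7].

These SCF results are numerical and refer to selected parameters. They were interpreted through an interface potential whose coefficients were not available analytically [2]. Square gradient treatments [6,8] are more tractable, but they are controlled only for profiles that vary slowly on the scale of the coil, whereas long chains wet at strong segregation.

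Here we derive the phase diagram from the SCF functional itself, with the thickness and both surface fields as free parameters. Several ingredients are known:

- the ground state entropy [9] and the interface profile [10];
- the chain end correction and the long-range repulsion it causes [11];
- the occurrence of a flat interface potential, found for Bose–Einstein condensates at a wall [12].

To our knowledge, the error bound, the free energy of the film and the resulting classification of phase diagrams are new.

The next section derives the free energy for nearly antisymmetric walls. We then extract its phase diagram and turn to arbitrary walls. The final section compares with the published data and states the limits of the results. All numbers of our own are hand evaluations of explicit formulas.

## 2 Self-consistent field calculations

We use the model of [1] with a vanishingly thin boundary region, $\Delta_w\to0$. The walls then reflect the chains, and wall $i$ contributes $-\rho\Lambda_iR_e(\phi_A-\phi_B)k_BT$ per unit area. Here $\rho$ is the monomer density and $R_e$ the end-to-end distance of a chain of $N$ monomers. Lengths are measured in a unit $w$, and free energies per area in units of $\rho wk_BT/N$. For a film of thickness $\Delta$ we put
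$$D=\Delta/w,\qquad n=R_e^2/6w^2,\qquad h_i=12\Lambda_iNw/R_e .$$
Spatial integrals run over $0\le x\le D$. Ideal chains with profile $\phi$ and amount $M=\int\phi$ have the free energy
$$S[\phi]=\sup_W\Big\{-\int W\phi-M\ln\frac{Z[W]}{M}\Big\},\qquad Z[W]=\langle1|e^{-H}|1\rangle,\qquad H=-n\partial_x^2+W, \tag{1}$$
which is convex in $\phi$. With $\phi=\phi_A$ and $m=2\phi-1$, the SCF equations are the stationarity conditions of
$$\mathcal F=S[\phi]+S[1-\phi]+\chi N\int\phi(1-\phi)-\frac n2\big[h_1m(0)+h_2m(D)\big]+g\sum_{x=0,D}\phi(1-\phi). \tag{2}$$
The optional last term is the missing neighbor energy of [2]. We denote by $F(M)$ the infimum of $\mathcal F$ over smooth profiles with $0<\phi<1$ and $\int\phi=M$. A miscibility gap is a maximal interval on which the convex envelope of $F$ is linear.

Let $\psi=\sqrt\phi$ and $I=\int\psi$, and let $E[\phi]=S[\phi]-n\int\psi'^2$ be the correction to the ground state entropy. *For every chain length and every positive profile,*
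$$2M\ln\frac MI\;\le\;E[\phi]\;\le\;\int\phi\ln\phi . \tag{3}$$

To prove the first inequality, take $W_0=n\psi''/\psi$, with contact terms at the walls such that $H_0\psi=0$. Then $H_0\ge0$. For $W=W_0+M/(I\psi)-1$ we have
$$H+1>0,\qquad (H+1)\psi=M/I,\qquad \langle\psi|H|\psi\rangle=0 .$$
The last relation means $-\int W\phi=n\int\psi'^2$. Since $e^{-H}\le(1+H)^{-1}$, we also have $Z\le I^2/M$. Inserting both into (1) gives the bound.

For the second inequality, let $P$ be the measure of free conformations $X_t$, $0\le t\le1$. By Jensen's inequality, any measure $Q$ with monomer density $\phi$ satisfies
$$S[\phi]\le\int dQ\,\ln(dQ/dP). \tag{4}$$
We use the stationary diffusion familiar from [13],
$$dQ_0=\psi(X_0)\psi(X_1)\,e^{-\int_0^1W_0(X_t)dt}\,dP .$$
It has density $\phi$ and generator $-n\mathcal A$, where $\mathcal A=-\phi^{-1}\partial_x\phi\,\partial_x$ with reflecting ends. For this choice the right side of (4) is $n\int\psi'^2+\int\phi\ln\phi$, which proves (3).

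We now consider nearly antisymmetric walls. With $\Lambda=(\Lambda_1-\Lambda_2)/2>0$ we choose
$$w=\frac{R_e}{12\Lambda N},\qquad n=24(\Lambda N)^2,\qquad \tau=\chi N-n,\qquad \sigma=3N^2(\Lambda_1^2-\Lambda_2^2).$$
Thus $\tau$ measures the temperature and $\sigma$ the asymmetry. Writing $m=\cos\theta$ and completing the square [14], we obtain
$$\mathcal F=\frac n4\int(\theta'-\sin\theta)^2+E[\phi]+E[1-\phi]+U, \tag{5}$$
$$U=\frac\tau4\int\sin^2\theta+\sum_{x=0,D}\Big(\frac g4\sin^2\theta-\sigma\cos\theta\Big).$$

The large first term vanishes for every kink $\phi=1/(1+e^{2(x-l)})$, whatever its position $l$ and the film thickness. The phase diagram is therefore decided by the chain ends and by $U$.

There is one kink for each $0<M<D$. Integrating $\phi'=-2\phi(1-\phi)$ gives
$$\phi(0)=\frac{1-e^{-2M}}{1-e^{-2D}},\qquad \phi(D)=\frac{e^{2M}-1}{e^{2D}-1},\qquad I=\operatorname{artanh}\psi(0)-\operatorname{artanh}\psi(D).$$
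Hence $\cosh I=(\sinh D-\sinh M)/\sinh(D-M)$, or equivalently
$$I(M)=2\operatorname{artanh}\sqrt{\tanh\tfrac D2\,\tanh\tfrac M2}. \tag{6}$$
Shifting the kink shows that $I'(M)=1/[\psi(0)+\psi(D)]$, so $I$ is increasing and concave. Moreover $0\le I-M\le\int_0^1d\psi/(1+\psi)=\ln2$.

Let $s(M)=2M\ln[M/I(M)]$ and $y=M-D/2$. Evaluating (5) on the kink with the lower bound of (3) gives
$$\boxed{F_0=s(M)+s(D-M)+\frac{\cosh D-\cosh2y}{\sinh D}\Big(\frac\tau2+g\,\frac{\cosh2y}{\sinh D}\Big)-2\sigma\,\frac{\sinh2y}{\sinh D}} \tag{7}$$
Our central result is that *for all $0<M<D$,*
$$-C\epsilon^2\le F(M)-F_0(M)\le36\,\epsilon,\qquad \epsilon^2=\frac Dn=\frac{\Delta}{2\Lambda N R_e}. \tag{8}$$
*Here $C$ depends only on upper bounds for $|\tau|$, $|\sigma|$, $|g|$ and $1/D$.* At fixed wall energy $\Lambda R_e$ and segment length, $\Lambda N\propto\sqrt N$. The error therefore vanishes for long chains both at fixed $\Delta$ and at fixed $\Delta/R_e$.

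For the upper bound in (8) it suffices to show that a kink obeys $E[\phi]\le s(M)+18\epsilon$, since the $B$ profile is a mirrored kink. For $\epsilon>1/8$ this follows from $E\le0$ and $s\ge-2\ln2$. For $\epsilon\le1/8$ we redistribute the chain ends with the weight
$$\gamma=\frac M{I_\epsilon}\min\Big(\frac1\psi,\frac1\epsilon\Big),\qquad I_\epsilon=\int\min\Big(\psi,\frac\phi\epsilon\Big).$$
Where $\phi\le1/2$, $\psi$ decays at a rate of at least $1/2$. Therefore $M\le I_\epsilon\le I\le I_\epsilon+2\epsilon$.

Put $\gamma_t=e^{-tn\mathcal A}\gamma$ and consider
$$dQ=\frac{\gamma(X_0)\gamma(X_1)}{\gamma_{1/2}(X_{1/2})}\,dQ_0 .$$
In this ensemble the segments $t$ and $1-t$, with $t\le1/2$, have density $\phi\gamma_t$. The total density is $\phi(1+\zeta)$, where
$$\zeta=\frac2n\big(1-e^{-n\mathcal A/2}\big)v,\qquad \mathcal Av=\gamma-1,\qquad \int\phi\zeta=0 .$$

The convex functional $T[\varphi]=S[\varphi]+\int W_0\varphi$ satisfies $T[\phi]=E[\phi]$. By (4),
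$$T[\phi(1+\zeta)]\le2\int\phi\gamma\ln(\gamma\psi)-\int\phi\gamma_{1/2}\ln\gamma_{1/2}\le2M\ln\frac M{I_\epsilon}\le s(M)+4\epsilon .$$
The second integral is non-negative because $\int\phi\gamma_{1/2}=\int\phi$.

It remains to remove the density error $\zeta$. We have $\phi v'=\int_x^D\phi(\gamma-1)$. Where $\phi\le1/2$, the decay of $\psi$ bounds its modulus by $2\min(\psi,\phi/\epsilon)$. Elsewhere the modulus is at most $I-M\le\ln2$. In both cases $|v'|\le2\min(1/\psi,1/\epsilon)$. Thus $\int\phi v'^2\le4D$, and $v$ varies by at most $2D/\epsilon$. The maximum principle and the spectral bounds $(1-e^{-u})^2\le\min(1,u)$ then give
$$|\zeta|\le4\epsilon,\qquad n\int\phi\zeta'^2\le16\epsilon^2,\qquad \int\phi\zeta^2\le8\epsilon^2 .$$

Let $\delta=8\epsilon$ and $z=-(1-\delta)\zeta/\delta$. Then $|z|\le1/2$ and $\phi=(1-\delta)\phi(1+\zeta)+\delta\phi(1+z)$. The upper bound in (3) yields
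$$T[\phi(1+z)]\le\frac n2\int\phi z'^2+\int\phi z^2\le\frac{16\epsilon^2}{\delta^2}.$$
By convexity, $E[\phi]\le(1-\delta)(s+4\epsilon)+2\epsilon\le s+18\epsilon$, as required.

For the lower bound in (8) take any profile, and put $r=\theta'-\sin\theta$ and $\|r\|=\int|r|$. We show that
$$E[\phi]+E[1-\phi]+U\ge F_0(M)-C\|r\| . \tag{9}$$
The first term of (5) is at least $n\|r\|^2/4D$, so minimizing over $\|r\|$ then proves (8).

First let $\|r\|\ge1/10$. By (3), the two $E$ terms sum to at least $-2\int(\sqrt\phi+\sqrt{1-\phi}-1)\ge-\int\sin\theta$. Also $\int\sin\theta\le\pi+\|r\|$. Since $F_0$ is bounded, (9) follows.

Now let $\|r\|<1/10$. Choose a point $x_0$ with $\theta(x_0)=\pi/2$. If there is none, take $x_0=0$ when $\theta>\pi/2$ and $x_0=D$ when $\theta<\pi/2$. Let $\tilde\theta$ be the kink that agrees with $\theta$ at $x_0$. The difference $d=\theta-\tilde\theta$ obeys
$$d'=-\Gamma d+r,\qquad \Gamma=-\cos\frac{\theta+\tilde\theta}2\;\frac{\sin(d/2)}{d/2}\ge-1 .$$
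For $x>x_0$ we have $\theta\ge\pi/2-\|r\|$, because $\theta'\ge r$. For $x\ge x_0+1$ we also have $\tilde\theta\ge2\arctan e$, and therefore $\Gamma\ge1/5$. Hence $|d(x)|\le C\int_{x_0}^xe^{-(x-x')/5}|r(x')|\,dx'$. The left side of $x_0$ is symmetric, so
$$\max|d|+\int|d|\le C\|r\| .$$

Consequently $M$, $I$ and $U$ differ from their values on $\tilde\theta$ by at most $C\|r\|$. On kinks, $U$ has a bounded derivative with respect to $M$, as (7) shows. Concavity of $I(M)$ gives $I[\phi]\le I(M)\,(1+C\|r\|/M)$, so (3) yields $E[\phi]\ge s(M)-C\|r\|$. The same holds for $B$, and this completes the proof.

## 3 Interface potential calculations

We begin with strictly antisymmetric walls, $\sigma=g=0$, and write $a=D/2$. *There is a unique thickness*
$$D_t=1.487,\qquad\text{i.e.}\qquad \Delta_t=0.1239\,\frac{R_e}{\Lambda N}, \tag{10}$$
*that separates two types of phase diagram of $F_0$. For $D\le D_t$ there is a single gap, which opens at the symmetric composition at*
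$$\tau_c=s''(a)\sinh D .$$
*For every $D>D_t$ there is a triple point at*
$$\tau_{\rm trip}=\sinh D\;\min_{0<y\le a}\frac{s(a+y)+s(a-y)-2s(a)}{\sinh^2y}<\tau_c , \tag{11}$$
*and at least two separate gaps exist at slightly higher temperatures.*

The proof starts from the Landau expansion of (7). At $\tau_c$ the quadratic coefficient vanishes, and the quartic one has the sign of $s''''(a)-4s''(a)$. From (6),
$$I'=\frac{\sinh I}{2\sinh M},\qquad q\equiv\frac{I''}{I'}=\frac12\tanh\frac{D-M}2-\frac12\coth M<0 .$$
The function $\lambda=I'/I$ obeys $\lambda'=\lambda(q-\lambda)$, and
$$s''=\frac2M(1-M\lambda)^2-2M\lambda q>0,\qquad s''''=\frac4{M^3}-8\lambda''-2M\lambda''' .$$

At $M=a$ we have $\sinh^2(I/2)=b$, where $b=\cosh a-1$. Put $k=\sinh I/I$ and $j=\sinh a/a$. At this point
$$\lambda=\frac k{2\sinh a},\qquad q=-\frac1{2\sinh a},\qquad q'=\frac{1-b}{2\sinh^2a},\qquad q''=-\frac{1+\cosh^2a}{2\sinh^3a}.$$
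For $Y_2=s''(a)\sinh a$ and $Y_4=s''''(a)\sinh^3a$ this gives
$$Y_2=2j-2k+\frac{k(1+k)}{2j},$$
$$Y_4=4j^3-k(3-2b+3k+2k^2)+\frac k{8j}\big[15+2b+4b^2+(15-8b)k+12k^2+6k^3\big]. \tag{12}$$
The quartic coefficient thus has the sign of
$$R=Y_4-4b(2+b)Y_2 ,$$
and $R=2$ at $b=0$. We show that $R$ changes sign exactly once.

Regarded as a function of $b$, $k$ is concave, because $dk/db=4\sum_{i\ge1}(I^2+\pi^2i^2)^{-1}$ decreases from $2/3$. Moreover $j(b)=k(b/2)$. With primes now denoting $d/db$,
$$\tfrac12(1+k)\le j\le1+\tfrac b3,\qquad k\le1+\tfrac{2b}3,\qquad \tfrac12k'\le j'\le\tfrac13 ,$$
and $\omega=k/2j$ lies in $[1/2,1)$.

For $b\le2$ we also have $k\ge1+b/2$, since $k(2)>2$. The partial derivatives of (12) then satisfy
$$\partial_jY_4\le12j^2,\qquad \partial_bY_4=2k+2\omega\big(\tfrac14+b-k\big)\le2k+\tfrac12,$$
$$8j\,\partial_kY_4\le3+10b+4b^2-(6+8b)k-12k^2<0 .$$
Hence $Y_4'\le13/2+5b$. The function $Y_2$ increases with $j$ and equals $1$ at $j=(1+k)/2$. Therefore $Y_2\ge1$ and
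$$Y_2'\ge-k'(1-\omega)\Big(1-\frac{1+k}{2j}\Big)\ge-\frac23\cdot\frac12\cdot\frac1{10}.$$
It follows that $[4b(2+b)Y_2]'\ge8+7b$, so $R$ decreases strictly for $b\le2$.

For $b\ge2$ we rearrange $R$ as
$$R=4j^3(1-\omega)^2(1+2\omega+3\omega^2-2a^2)-3k^2(1-\omega)+\omega\Big[2j(2b-3)+\frac{15-30b-12b^2+(15-8b)k}4\Big].$$
All three terms are negative, because $a^2>3$ and $j\le1+b/3$. Thus $R$ has a single zero. Evaluation gives $R=0.0214$ at $a=0.740$ and $R=-0.0104$ at $a=0.745$, and interpolation yields (10). The tricritical temperature is $\chi_tN=24(\Lambda N)^2+2.58$.

For $D>D_t$ note that
$$F_0(y)-F_0(0)=s(a+y)+s(a-y)-2s(a)-\tau\,\frac{\sinh^2y}{\sinh D}.$$
The quotient in (11) equals $s''+(s''''-4s'')y^2/12+\dots$ near $y=0$, so it initially decreases. Its slope is $+\infty$ at $y=a$, and its minimum therefore lies at some $0<y_t<a$. At $\tau_{\rm trip}$ the states $y=0$ and $y=\pm y_t$ coexist. For slightly smaller $\tau$, the state $y=0$ is the unique minimum and has positive curvature, while $F_0$ is non-convex on either side of it. This gives the separate gaps. They close before $\tau$ reaches $0$, since $s''>0$.

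For $D\le D_t$ we must exclude additional gaps at all compositions. By (7) the spinodal is
$$\tau_{\rm sp}(y)=\sinh D\,\frac{s''(a+y)+s''(a-y)}{2\cosh2y}-4\sigma\tanh2y . \tag{13}$$
At $\sigma=0$, $\tau_{\rm sp}/\sinh D$ is the mean of the numbers $t_i=s^{(2i+2)}(a)/4^i$ with weights $(2y)^{2i}/(2i)!$. We know that $t_0\le t_1$ for $D\le D_t$. It suffices to show that $t_1<t_2<\dots$, because $\tau_{\rm sp}$ then increases with $|y|$ and $F_0$ is concave on at most one interval.

Write $s=M\ln M-ML$ with $L=\ln(I^2/M)$. The function $\tanh u/u$ has positive real part for $|\operatorname{Im}u|<\pi/2$. Up to a positive constant,
$$\frac{I^2}M=\frac{\tanh(M/2)}{M/2}\Big(\frac{I/2}{\tanh(I/2)}\Big)^2 .$$
Hence $L$ is analytic for $|\operatorname{Im}M|<\pi$, with $|\operatorname{Im}L|<3\pi/2$. By Fourier inversion on circles about $a$, its Taylor coefficient of order $\ell\ge1$ is at most $6/\pi^\ell$ in modulus. For even $\ell$ this gives
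$$s^{(\ell)}(a)=\frac{(\ell-2)!}{a^{\ell-1}}(1+e_\ell),\qquad |e_\ell|\le6\Big(1+\frac a\pi\Big)\ell(\ell-1)\Big(\frac a\pi\Big)^{\ell-1}.$$
For $a\le3/4$ we find $|e_4|<1.3$ and $|e_\ell|<0.2$ for $\ell\ge6$. Thus $s^{(\ell+2)}(a)>4s^{(\ell)}(a)$ for all even $\ell\ge4$, which completes the proof. In particular the sixth order coefficient is positive at $D_t$, so the binodal there has the tricritical exponent $1/4$.

These results carry over to long but finite chains. By (8), $F$ and its convex envelope converge uniformly at fixed $D$. Every composition at which $F_0$ exceeds its envelope therefore lies in an SCF gap for large $n$, and every limit of SCF gaps lies in a gap of $F_0$. For $D>D_t$ the barrier between $y=0$ and $\pm y_t$ persists, and the minima exchange stability near $\tau_{\rm trip}$. The full SCF theory thus has three coexisting phases and separate gaps for all sufficiently large $n$. We do not exclude extra gaps whose width vanishes as $n\to\infty$.

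Eq. (7) also describes imperfect walls. For $D>D_t$ the separate gaps survive a small asymmetry $\sigma$, by the same argument. A large asymmetry destroys them. As a function of $\tanh2y$, the first term of (13) has a slope that diverges monotonically at both ends, because $s''-1/M$ is analytic at $M=0$. For large $|\sigma|$ the spinodal therefore has a single minimum. At fixed $D$ the permissible relative asymmetry $(\Lambda_1+\Lambda_2)/\Lambda=4\sigma/n$ is consequently of order $1/N$.

A missing neighbor term shifts the tricritical point. The quadratic and quartic coefficients of (7) vanish together on the line
$$g=\frac{\cosh^2a}{12\sinh a}\,R . \tag{14}$$
A negative $g$ thus requires a thicker film.

Finally, letting $D\to\infty$ in (7) at $\sigma=g=0$ gives the interface potential of a single wall:
$$f_{\rm wall}(M)=2M\ln\frac M{\operatorname{arcosh}e^M}-2\ln\frac2{1+e^{-M}}+\frac\tau2\big(1-e^{-2M}\big). \tag{15}$$
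For large $M$ it behaves as $\tau/2-4\ln2+(\ln2)^2/M$. The constant reproduces the known correction $1-4\ln2/\chi N$ to the interface tension, and the tail is a chain end repulsion of the kind predicted by Semenov [11].

Numerical evaluation of (15) shows a minimum at $M\approx0.009$, which becomes degenerate with the thick layer at $\tau_{\rm wet}\approx5.53$. Comparing this minimum with $F_0(D/2)=\tau/2-4\ln2+4(\ln2)^2/D+O(D^{-2})$ gives
$$\tau_{\rm wet}-\tau_{\rm trip}\approx3.9/D .$$
This algebraic law is resolved by (8) for $1\ll D\ll n^{1/3}$. The exponential approach described in [2] concerns layers thicker than the coil.

## 4 Ground state calculations

We now allow arbitrary surface fields. We keep $w$, $D$, $h_1$, $h_2$ and $\kappa^2=\chi N/n$ fixed, set $g=0$, and let $N\to\infty$. From (3) and $I^2\le DM$ we have $-D\ln2\le E[\phi]+E[1-\phi]\le0$. With an error of at most $2D\ln2/n$, the semi-grandcanonical potential in units of $n/2$ is therefore
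$$\Omega=\int\Big[\tfrac12\theta'^2+\tfrac12\kappa^2\sin^2\theta-\mu\cos\theta\Big]-h_1\cos\theta(0)-h_2\cos\theta(D), \tag{16}$$
where $\mu$ is the reduced exchange potential.

Assume $h_1+h_2>0$; the opposite sign follows by exchanging $A$ and $B$. Let $u>0$ be the lowest eigenfunction of $-\partial_x^2$ with $u'(0)=h_1u(0)$ and $u'(D)=-h_2u(D)$. It is a trigonometric, linear or hyperbolic function. *The functional (16) has no gap for $\kappa\le\kappa_c$ and exactly one for $\kappa>\kappa_c$, where*
$$\boxed{\kappa_c^2=\frac{\int u^2u'^2}{\int u^4}} \tag{17}$$
*One of the coexisting phases is always the pure $A$ film, and there is no triple point.*

The proof shows that all turning points of the solution curve bend the same way, a strategy used for other boundary value problems in [15]. Minimizers of (16) satisfy
$$\theta''=\sin\theta\,(\kappa^2\cos\theta+\mu),\qquad \theta'(0)=h_1\sin\theta(0),\qquad \theta'(D)=-h_2\sin\theta(D).$$
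By uniqueness for this equation, a solution is either pure ($\theta\equiv0$ or $\pi$) or mixed ($0<\theta<\pi$ everywhere). We call it stable if the lowest eigenvalue of its Hessian is positive, and marginal if that eigenvalue is zero.

For a mixed solution put $p=\theta'/\sin\theta$ and $X=p^2-\kappa^2$. Then $p(0)=h_1$ and $p(D)=-h_2$, and
$$m'=-(1-m^2)p,\qquad p'=\mu-Xm .$$
The quantity $J=X(1-m^2)+2\mu m$ is constant, and eliminating $m$ gives
$$p'^2=G\equiv X^2-JX+\mu^2,\qquad p''=p\,(2X-J). \tag{18}$$

Suppose the solution is marginal, with zero mode $\eta=\nu\sin\theta>0$. The variation of $p$ is $\nu'$, which vanishes at both walls. Linearization yields
$$(\nu'\sin^2\theta)'=X\nu\sin^4\theta,\qquad c\equiv\tfrac12\delta J=(p\nu'-p'\nu)\sin^2\theta=\text{const}.$$
Integrating the first relation shows that $X$ has a zero. The second shows that $p'$ has the sign of $-c$ at both walls and at every zero of $p$.

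We claim that $p'$ never vanishes. Since $p(0)>p(D)$, $p$ is not constant, and the zeros of $p'$ are simple. Suppose $x_1<x_2$ are consecutive zeros of $p'$. By (18), $p$ extends to a periodic function, and so does $m=(\mu-p')/X$. The equation for $m'$ forces $p$ to change sign, so $p$ has a zero in $(x_1,x_2)$. Hence $c\ne0$, and $p'$ has the sign of $-c$ on that interval.

This excludes $c=0$, for which $p'$ would vanish at both walls. It also excludes any excursion of $p'$ to the sign of $+c$. Therefore $p'<0$ throughout. Evaluating $p'$ at the zero of $X$ gives $\mu<0$.

Because $\int\eta\sin\theta>0$, the solutions near the marginal one form a smooth curve $\theta+t\eta+O(t^2)$, along which $\dot\mu=0$ and $\dot J=2c$ at $t=0$. All of them obey $D=\int_{-h_2}^{h_1}G^{-1/2}dp$. Differentiating once gives $\int XG^{-3/2}dp=0$. Differentiating again gives
$$\mu\,\ddot\mu\int G^{-3/2}dp=3c^2\int X^2G^{-5/2}dp>0 .$$
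Thus $\ddot\mu<0$, and *a marginal mixed solution has no neighboring solutions at larger $\mu$.* It is not a local minimum either, since the third derivative of $\Omega$ along $\eta$ is $-\ddot\mu\int\eta\sin\theta\ne0$.

Now follow any stable mixed solution towards smaller $\mu$. The inverse Hessian preserves positivity, so $\theta$ increases. The branch cannot continue to $\mu=-\infty$. Along it $\vartheta=\pi-\theta$ stays away from $\pi$, and multiplying its equation by $\vartheta$ gives, for $\mu<-\kappa^2$,
$$\int\vartheta'^2+c_0(|\mu|-\kappa^2)\int\vartheta^2\le|h_1|\vartheta(0)^2+|h_2|\vartheta(D)^2$$
with some $c_0>0$. This is impossible for large $|\mu|$. Nor can the branch end at a marginal mixed solution. It must therefore end at pure $B$, at the unique value $\mu_B$ where that state is marginal.

We use the bifurcation theorem for a simple eigenvalue [16]. If such an eigenvalue of a trivial solution crosses zero transversally, the nearby non-trivial solutions form one curve, parametrized by the amplitude of the zero mode. All stable mixed solutions thus belong to a single branch, which lies at $\mu>\mu_B$. Pure $B$ is a local minimum only for $\mu\le\mu_B$.

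At each $\mu$ there is consequently at most one local minimum besides pure $A$. Once pure $A$ is a global minimum, it is the only one at all larger $\mu$. This leaves at most one gap and no triple point.

To locate the critical point, substitute $\psi_B=\sin(\theta/2)$:
$$\frac{\Omega-\Omega_A}2=\int\big[\psi_B'^2+(\kappa^2+\mu)\psi_B^2\big]+h_1\psi_B(0)^2+h_2\psi_B(D)^2+\int\Big[\frac{\psi_B^2\psi_B'^2}{1-\psi_B^2}-\kappa^2\psi_B^4\Big].$$
Pure $A$ becomes marginal at some $\mu_A$, with zero mode $u$. The quartic coefficient along this mode is $(\kappa_c^2-\kappa^2)\int u^4$.

For $\kappa>\kappa_c$ the coefficient is negative. Pure $A$ then becomes the global minimum at some $\mu>\mu_A$, where it is an isolated solution, so the composition jumps. For $\kappa<\kappa_c$ a stable mixed branch emerges continuously from pure $A$. It is the unique branch, and there is no gap. At $\kappa_c$ the canonical free energy is a limit of convex functions, so a gap would require a continuum of minimizers, which we have excluded. This proves the statement.

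Eq. (17) accounts for the maximum of the critical temperature observed in [1,3]. Fix $h_1>0$ and vary $h_2$.

- For $h_2\to-h_1$ we have $u=e^{h_1x}$ and $\kappa_c\to h_1$.
- For $h_2=h_1=h$ we have $u=\cos[K(x-a)]$ with $K\tan Ka=h$, and
$$\kappa_c^2=K^2\int_0^{Ka}\tan^2z\,\cos^4z\,dz\Big/\int_0^{Ka}\cos^4z\,dz .$$
This is smaller than $h^2$ and has a positive derivative with respect to $h$. By reflection symmetry, $\partial\kappa_c/\partial h_2>0$ at this point.

Thus *for every thickness and field strength, $\kappa_c$ attains its minimum strictly between the two limits*. For $|h_i|D\ll1$ the ratio $u'/u$ is linear in $x$, and
$$\chi_cN=8N^2\big(\Lambda_1^2-\Lambda_1\Lambda_2+\Lambda_2^2\big).$$
The critical temperature of such a film is highest at $\Lambda_2=\Lambda_1/2$.

## 5 Discussion

For long chains and contact interactions, the SCF phase diagram now follows from two formulas. Eq. (17) gives the critical temperature for arbitrary unequal or equal walls, and it shows that a second gap of finite width cannot survive a fixed asymmetry at fixed thickness. Eq. (7) resolves the narrow neighborhood of antisymmetric walls, which contains the triple line and the tricritical point.

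Since $w=(R_e^2/N)/(12\Lambda R_e)$, the tricritical thickness becomes independent of the chain length for a given wall material. It equals $1.49\,w$, where $w$ is the width of the profile $\tanh(x/w)$ near the wetting temperature. This relation between two measurable lengths has no adjustable parameter.

The data of [1,2] were obtained with $\Delta_w=0.15R_e$ and have $\epsilon>0.6$. They lie outside the range in which (8) is informative, so the following comparison is only indicative. We use their equivalent thickness $\Delta=\Delta_0-\Delta_w$.

| Quantity | Numerical SCF [1,2] | Eq. (7), $g=0$ |
|---|---|---|
| $D_t$ at $\Lambda N=0.1425$ | 1.28 | 1.49 |
| $D_t$ at $\Lambda N=0.5$ | 2.73 | 1.49 |
| $\chi_{\rm trip}N$ at $\Lambda N=0.5$, $D=4.5$ | 9.3 | 10.2 |

In the second row the boundary region is nearly as wide as the interface, $\Delta_w=0.9w$. The estimate $g=-\chi N\Delta_w/8w\approx-1$ from [2], inserted into (14), raises our value to about $2.5$.

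The proof of (8) also covers two effects left open in [1], with different constants. If the $A$ chains have length $\alpha N$ at the same segment length, $s(M)$ is replaced by $s(M)/\alpha$. A long-range wall potential for which $NH(x)$ remains bounded and integrable adds $-\int NHm$, evaluated on the kink.

Several limits remain. All results belong to mean field theory, and they do not include the two-dimensional Ising behavior or the capillary waves studied in [1,7]. The finite width of the wall enters only through a bounded $g$. For $D>D_t$ we have proved that there are at least two gaps, but not that there are exactly two. Finally, the critical composition of (16) is that of a pure film, so the non-monotonic critical composition found in [1,3] is a finite chain length effect that Section 4 does not describe.

## References

1. M. Müller, K. Binder and E. V. Albano, *Phase diagram of polymer blends in confined geometry*, arXiv:cond-mat/0007357.
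2. M. Müller, E. V. Albano and K. Binder, Phys. Rev. E **62**, 5281 (2000); arXiv:cond-mat/0007358.
3. M. Müller, K. Binder and E. V. Albano, Europhys. Lett. **50**, 724 (2000); Physica A **279**, 188 (2000).
4. M. E. Fisher and H. Nakanishi, J. Chem. Phys. **75**, 5857 (1981).
5. A. O. Parry and R. Evans, Phys. Rev. Lett. **64**, 439 (1990).
6. M. R. Swift, A. L. Owczarek and J. O. Indekeu, Europhys. Lett. **14**, 475 (1991); A. M. Ferrenberg, D. P. Landau and K. Binder, Phys. Rev. E **58**, 3353 (1998).
7. M. Müller and K. Binder, Phys. Rev. E **63**, 021602 (2001); arXiv:cond-mat/0010325.
8. T. Flebbe, B. Dünweg and K. Binder, J. Phys. II France **6**, 667 (1996).
9. I. M. Lifshitz, A. Yu. Grosberg and A. R. Khokhlov, Rev. Mod. Phys. **50**, 683 (1978).
10. E. Helfand and Y. Tagami, J. Chem. Phys. **56**, 3592 (1972).
11. A. N. Semenov, J. Phys. II France **6**, 1759 (1996); A. V. Ermoshkin and A. N. Semenov, Macromolecules **29**, 6294 (1996).
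12. J. O. Indekeu and B. Van Schaeybroeck, Phys. Rev. Lett. **93**, 210402 (2004).
13. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).
14. E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).
15. P. Korman, Y. Li and T. Ouyang, Proc. Roy. Soc. Edinburgh A **126**, 599 (1996).
16. M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971); Arch. Rational Mech. Anal. **52**, 161 (1973).
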